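\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\def\tl{\triangleleft}
\def\t{\otimes}
\def\KK{\mathbb{K}}
\def\PP{\mathcal{P}}
\def\XX{\mathcal{X}}
\def\HH{\mathcal{H}}
\def\ZZZ{\mathcal{Z}}
\def\So{\overline{S}}
\def\ee{\varepsilon}
\def\Prim{\operatorname{Prim}}
\def\Alt{\operatorname{Alt}}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title{Good triples of operads for right-sided combinatorial Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loday and Ronco conjectured that the cofree-cocommutative right-sided
combinatorial Hopf algebras are governed by a good triple of operads
$(Com,\XX,PreLie)$, where $\XX$ is an extension of $Com$ by $PreLie$. We prove
this conjecture and show that it has exactly two solutions. Both are quadratic
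operads spanned by rooted forests. No other operad appears if, instead of an
extension, we only ask for a binary operation satisfying the Hopf relation.
In contrast with the other types of combinatorial Hopf algebras, the product of
the Hopf algebra cannot be an operation of the triple. Among all varieties of
pre-Lie algebras, only the commutative ones escape this obstruction.
\end{abstract}

\maketitle

\section*{Introduction}

A combinatorial Hopf algebra (CHA), in the sense of Loday and Ronco \cite{LR},
is a Hopf algebra together with an identification of its coalgebra with the
cofree coalgebra on its primitive part. There are four types, according to
whether the coalgebra is cocommutative and whether the product is right-sided.
For three of them the main results of \cite{LR} provide a structure theorem,
in the form of a good triple of operads:
$$(As,Dipt,MB),\qquad (As,Dend,Brace),\qquad (Com,ComAs,SMB).$$
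The fourth type, cocommutative and right-sided, contains the duals of the
Connes--Kreimer and Fa\`a di Bruno algebras. Its primitive parts are the
pre-Lie algebras, but the triple
$$(Com,\XX,PreLie)$$
was left as a conjecture \cite[Introduction and 5.5]{LR}. The operad $\XX$ is
required to be an extension of $Com$ by $PreLie$, of dimension $(n+1)^{n-1}$ in
arity $n$, acting on every CHA of this type. The purpose of this paper is to
settle this conjecture.

For $\ee\in\{0,1\}$ let $\XX_\ee$ be the operad generated by a commutative
associative product and a pre-Lie product $\tl$, related by
$$x\tl(yz)=0,\qquad (yz)\tl x=\ee\big((y\tl x)z+y(z\tl x)\big).$$
We obtain three results.

\begin{itemize}
\item \emph{Existence} (Theorems \ref{good} and \ref{equiv}). The triples
$(Com,\XX_\ee,PreLie)$ are good, and the connected $\XX_\ee$-bialgebras form a
category equivalent to that of cofree-cocommutative right-sided CHAs. So the
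conjecture is true.
\item \emph{Uniqueness} (Theorem \ref{class}). Let $(Com,\XX,PreLie)$ be a good
triple. If $\XX$ is an extension of $Com$ by $PreLie$, or if some binary
operation of $\XX$ satisfies the Hopf relation, then $\XX$ is isomorphic to
$\XX_0$ or to $\XX_1$.
\item \emph{Obstruction} (Theorem \ref{nogo}). The product $*$ of the CHA is an
operation of $Dipt$, $Dend$ and $ComAs$, so one would like it to be an operation
of $\XX$ too. This strong form of the conjecture is false. It remains false if
$PreLie$ is replaced by any of its noncommutative quotients.
\end{itemize}

The picture is therefore as follows.

\medskip
\centerline{
\begin{tabular}{|c||c|c|}
\hline
type of CHA & good triple & is $*$ an operation?\\
\hline\hline
general, $As$ & $(As,Dipt,MB)$ & yes \cite{LR}\\
right-sided, $As$ & $(As,Dend,Brace)$ & yes \cite{LR}\\
general, $Com$ & $(Com,ComAs,SMB)$ & yes \cite{LR}\\
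\hline
right-sided, $Com$ & $(Com,\XX_\ee,PreLie)$ & no, for any choice of $\XX$\\
\hline
\end{tabular}}
\medskip

Let us place these results among earlier ones. The operad $\XX_0$ comes from the
trivial distributive law, which exists for any two operads \cite[8.6.4]{LV}.
The operad $\XX_1$ is a quotient of the Com-PreLie operad of Mansuy and Foissy
\cite{Man,F}, but our compatibility with the coproduct differs from the one in
\cite{F}. Its action on a symmetric algebra is a truncation of the construction
of Guin and Oudom \cite{GO}. The closest relative of the uniqueness theorem is
the computer-assisted classification of the extensions of $Com$ by $Lie$, due to
Bremner and Dotsenko \cite{BD}. Like them, we express the
Poincar\'e--Birkhoff--Witt property by the freeness of a right module, following
Dotsenko and Tamaroff \cite{DT}, and we look for obstructions in arity four. Our
computations are done by hand.

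Section 1 collects the tools. Sections 2, 3 and 4 treat existence, uniqueness and
the obstruction. In the last section we explain why $\XX$ is not a quotient of
$ComAs$, and we answer a second question of \cite{LR} about triples.

\medskip
\noindent{\bf Notation.} The ground field $\KK$ has characteristic zero. Operads
satisfy $\PP(0)=0$ and $\PP(1)=\KK$, and $\PP(V)$ is the free $\PP$-algebra on
$V$. An operation is identified with a multilinear element of a free algebra. It
is \emph{invariant} if it is fixed by all permutations of its variables. We put
$\So(R)=\bigoplus_{k\ge1}S^k(R)$ and denote by $\pi:S(R)\to R$ the projection.
The opposite of a binary operation $\mu$ is $\tau\mu$. We write
$[x,y]=x\tl y-y\tl x$, so that the pre-Lie relation reads
$$(x\tl y)\tl z-(x\tl z)\tl y=x\tl[y,z].$$

\section{Prerequisites: triples, trees and right modules}

\subsection{Triples of operads}\label{triples}
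We work with augmentation ideals. So a coalgebra is a space $\HH$ with a
coassociative cocommutative map $\delta(a)=\sum a'\t a''$, whose iterates are
$\delta^{k}:\HH\to\HH^{\t k}$. We put $\Prim\HH=\ker\delta$. The coalgebra is
\emph{connected} if every element is killed by some $\delta^k$. The cofree
connected coalgebra on $R$ is $\So(R)$. A binary operation satisfies the
\emph{Hopf relation} if, after adjoining a unit, the map
$\Delta(a)=a\t1+1\t a+\delta(a)$ is multiplicative for it.

Following \cite{L}, a triple $(Com,\XX,\PP)$ consists of a notion of bialgebra,
that is, of $\XX$-algebra and coalgebra, with the following properties. The
compatibility relations are distributive: they express the coproduct of an
operation by means of the iterated coproducts of its arguments. The free algebra
$\XX(V)$ is naturally a bialgebra. Its primitive part is $\PP(V)$, where $\PP$ is
a suboperad of $\XX$. Let $U$ be the left adjoint of the forgetful functor from
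$\XX$-algebras to $\PP$-algebras. The triple is \emph{good} if, for every
bialgebra $\HH$, the following are equivalent:
\begin{center}
(a) $\HH$ is connected,\qquad (b) $\HH\cong U(\Prim\HH)$,\qquad (c) $\HH$ is cofree.
\end{center}

\subsection{Right-sided CHAs}\label{CHA}
From now on a \emph{right-sided CHA} is a product $*$ which makes the coalgebra
$S(R)$ a Hopf algebra, and for which every $\bigoplus_{k\ge q}S^k(R)$ is a right
ideal. By \cite[Theorem 5.3]{LR}, which rests on \cite{GO}, the formula
$x\tl y=\pi(x*y)$ on $R$ defines an equivalence between right-sided CHAs and
pre-Lie algebras. Note that $x*y-y*x=[x,y]$ for $x,y\in R$.

\subsection{Rooted trees}\label{trees}
By \cite{CL}, the rooted trees with vertices $x_1,\dots,x_n$ form a basis of
$PreLie(n)$. The product $T\tl T'$ is the sum of the graftings of $T'$ on the
vertices of $T$. To substitute $T'$ for a vertex $v$ of $T$, one puts $T'$ in the
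place of $v$ and reattaches the children of $v$ to the vertices of $T'$ in all
possible ways. We write $x\tr{T_1,\dots,T_k}$ for the tree with root $x$ and
branches $T_i$. A vertex is \emph{inner} if it is neither a root nor a leaf. We put
$$s(x,y)=x\tl y+y\tl x .$$

For an operation $\omega$ of any operad containing $\tl$, define
$$\partial_w\omega(x_1,\dots,x_n)=\omega(x_1,\dots,x_n)\tl w
-\sum_i\omega(x_1,\dots,x_i\tl w,\dots,x_n).$$
Then $\partial_w(\omega\circ_i\omega')=(\partial_w\omega)\circ_i\omega'
+\omega\circ_i\partial_w\omega'$. For a forest $F$, let $N_wF$ be the sum of the
forests obtained by choosing a vertex $v$ and a nonempty set of children of $v$,
attaching $w$ to $v$, and moving these children to $w$. The rules above give
$\partial_wT=-N_wT$ for every tree $T$.

\begin{lemma}\label{treelemma}
Let $Q$ be a linear combination of forests on $x,y,z$, each having at most two trees.

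{\rm(a)} If $N_wQ$ is symmetric in $w$ and two other variables, then $Q=0$.

{\rm(b)} If all these forests have two trees, and $N_wQ$ is symmetric in $w$ and
one other variable, then $Q=0$.

{\rm(c)} For no scalar $k$ is $\partial_ws(y,z)+k\,s(s(y,z),w)$ symmetric in $z,w$.

{\rm(d)} The only associative operation in $PreLie(2)$ is $0$.
\end{lemma}

\begin{proof}
Contracting the edge below $w$ in a term of $N_wF$ gives back $F$. Hence
$N_wQ=0$ implies $Q=0$. The vertex $w$ is inner in every term of $N_wQ$. A forest
on four vertices has at most two inner vertices, and at most one if it has two
trees. This proves (a) and (b).

In (c) the coefficients of $z\tr{y,w}$ and $w\tr{y,z}$ are $k$ and $0$, so
symmetry forces $k=0$. But $\partial_ws(y,z)=-y\tr{w\tr z}-z\tr{w\tr y}$ is not
symmetric in $z,w$. For (d), the coefficients of $x\tr{y,z}$ and $z\tr{x,y}$ in
the associator of $a\,x\tl y+b\,y\tl x$ are $a^2$ and $-b^2$.
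\end{proof}

\subsection{Polynomial operads}\label{poly}
Let $\PP$ be a suboperad of $\XX$, and put $L=\PP(V)$. We say that $\XX$ is
\emph{polynomial over $\PP$} if there are invariant operations $m_k\in\XX(k)$,
with $m_1=\mathrm{id}$, such that
$$\So(L)\to\XX(V),\qquad p_1\cdots p_k\mapsto m_k(p_1,\dots,p_k),$$
is bijective for every $V$. In other words $\XX\cong Com\circ\PP$ as a right
$\PP$-module. It follows that the $m_k$ identify $\So(R)$ with
$U(R)=\XX\circ_\PP R$ for every $\PP$-algebra $R$.

The image of $S^k(L)$ is the \emph{component of length $k$}. Let $F_k$ be the sum
of the components of length at most $k$. An element has \emph{length $k$} if it
lies in $F_k$ and not in $F_{k-1}$. The space $F_k$ is spanned by the values on
$L$ of the operations of arity at most $k$. So it does not depend on the $m_j$,
and binary operations map $F_p\t F_q$ to $F_{p+q}$. Any invariant element of
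$\XX(k)$ of length $k$ can serve as $m_k$.

We call $\XX$ \emph{nondegenerate} if there is $\mu\in\XX(2)$ such that the
composite operation $\mu(m_p,m_q)$ has length $p+q$ for all $p,q\ge1$. We call
$\XX$ an \emph{extension of $Com$ by $\PP$} if it is polynomial over $\PP$ and its
quotient by the ideal generated by the $\PP(n)$, $n\ge2$, is $Com$. This is an
inhomogeneous distributive law in the terminology of \cite{BD}. For a good triple
the first of these two conditions is automatic:

\begin{lemma}\label{goodpoly}
If $(Com,\XX,\PP)$ is a good triple, then $\XX$ is polynomial over $\PP$. If
moreover some binary operation satisfies the Hopf relation, then $\XX$ is
nondegenerate. Every extension of $Com$ by $\PP$ is nondegenerate.
\end{lemma}

\begin{proof}
By naturality $\delta$ preserves the degree in $V$. So $\XX(V)$ is connected,
hence cofree, and $\delta^k$ induces an isomorphism
$\ker\delta^{k+1}/\ker\delta^k\cong(L^{\t k})^{S_k}$. Choose
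$m_k\in\XX(k)$ with
$$\delta^km_k(x_1,\dots,x_k)=\sum_{\sigma\in S_k}x_{\sigma(1)}\t\cdots\t x_{\sigma(k)}.$$
By averaging we may suppose it invariant. Since the compatibility relations are
distributive, this formula and the formula $\delta^{k+1}m_k=0$ hold for arbitrary
primitive arguments. Hence $\So(L)\to\XX(V)$ is bijective, and
$F_k=\ker\delta^{k+1}$.

If $\mu$ satisfies the Hopf relation, then $\delta^{p+q}\mu(m_p,m_q)$ is the
shuffle product of $\delta^pm_p$ and $\delta^qm_q$, which is nonzero.

In an extension, the kernel of $\XX(n)\to Com(n)$ contains the hyperplane of
operations of length less than $n$, so it is equal to it. Any lift $\mu$ of the
product of $Com$ therefore has the required property.
\end{proof}

\section{The operads $\XX_0$ and $\XX_1$}

In this section we prove the conjecture. We fix $\ee\in\{0,1\}$.

\subsection{Definition}\label{def}
An \emph{$\XX_\ee$-algebra} is a nonunital commutative associative algebra with a
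pre-Lie product $\tl$ such that
\begin{equation}\label{rel}
x\tl(yz)=0,\qquad (yz)\tl x=\ee\big((y\tl x)z+y(z\tl x)\big).
\end{equation}
An \emph{$\XX_\ee$-bialgebra} is an $\XX_\ee$-algebra and a coalgebra in which the
commutative product satisfies the Hopf relation, and
\begin{equation}\label{comp}
\delta(a\tl b)=\ee\sum\big((a'\tl b)\t a''+a'\t(a''\tl b)\big).
\end{equation}
These relations are distributive, and the primitive part is stable under $\tl$.

Let $R$ be a pre-Lie algebra. For $x\in R$, let $D_x$ be the derivation of
$\So(R)$ extending $y\mapsto y\tl x$. Let $D^\ee_x$ be equal to $D_x$ on $R$ and
to $\ee D_x$ on $S^k(R)$ for $k\ge2$. We put
$$a\tl b=D^\ee_{\pi(b)}(a)\qquad\text{for } a,b\in\So(R).$$

\begin{prop}\label{env}
With this operation and its usual product and coproduct, $\So(R)$ is an
$\XX_\ee$-bialgebra. It is the enveloping $\XX_\ee$-algebra $U(R)$.
\end{prop}

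\begin{proof}
The derivations $D_yD_x-D_xD_y$ and $D_{[x,y]}$ agree on $R$, hence everywhere.
Since $\ee^2=\ee$, the operators $D^\ee_x$ satisfy the same relation. As
$\pi(a\tl b)=\pi(a)\tl\pi(b)$, this is the pre-Lie relation on $\So(R)$. The
relations \eqref{rel} hold by construction. For $\ee=0$ the element $a\tl b$ is
primitive. For $\ee=1$ the derivation $D_x$ preserves $R$, so it is a
coderivation. This gives \eqref{comp}.

Let $f$ be a pre-Lie morphism from $R$ to an $\XX_\ee$-algebra, and extend it to
a morphism of commutative algebras on $\So(R)$. We must check that
$f(a\tl b)=f(a)\tl f(b)$. If $b\in S^k(R)$ with $k\ge2$, both sides vanish. If
$b\in R$, the equality holds for $a\in R$, and extends to products by the second
relation \eqref{rel}.
\end{proof}

\begin{thm}\label{good}
The operad $\XX_\ee$ is an extension of $Com$ by $PreLie$, and
$\dim\XX_\ee(n)=(n+1)^{n-1}$. The triple
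$$(Com,\XX_\ee,PreLie)$$
is good.
\end{thm}

\begin{proof}
Left adjoints compose, so $\XX_\ee(V)=\So(PreLie(V))$ by Proposition \ref{env}.
This is naturally a bialgebra, with primitive part $PreLie(V)$. The
$(n+1)^{n-1}$ rooted forests on $n$ labelled vertices form a basis of
$\XX_\ee(n)$. Setting $\tl=0$ in the presentation leaves $Com$.

Let $\HH$ be a bialgebra and $R=\Prim\HH$. The morphism of $\XX_\ee$-algebras
$U(R)=\So(R)\to\HH$ respects the coproducts, by the Hopf relation. If $\HH$ is
connected, this morphism is bijective, because a connected commutative and
cocommutative Hopf algebra is the symmetric algebra on its primitive part
\cite{MM}. So (a) implies (b). Proposition \ref{env} shows that (b) implies (c),
and (c) clearly implies (a).
\end{proof}

\begin{thm}\label{equiv}
The augmentation ideal of a right-sided CHA is an $\XX_\ee$-bialgebra for the
polynomial product and the operation
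$$a\tl b=\pi(\pi(a)*\pi(b))\quad(\ee=0),\qquad
a\tl b=a*\pi(b)-a\,\pi(b)\quad(\ee=1).$$
This defines an equivalence between right-sided CHAs and connected
$\XX_\ee$-bialgebras. For $\ee=1$ one recovers $*$ as the only associative product
such that
\begin{equation}\label{star}
a*x=ax+a\tl x\qquad\text{for every primitive element } x .
\end{equation}
\end{thm}

\begin{proof}
For $x\in R$, the maps $a\mapsto a*x$ and $a\mapsto ax+D_x(a)$ are coderivations
of $S(R)$. Their composites with $\pi$ both send $1$ to $x$ and $y\in R$ to
$y\tl x$. Both composites vanish on $S^k(R)$ for $k\ge2$, the first one by
right-sidedness. So the two maps coincide, which is the formula of \cite{GO}.
The operations of the statement are therefore those of Proposition \ref{env}.

By \ref{CHA} and Theorem \ref{good}, the functor $\Prim$ is an equivalence from
each of the two categories to pre-Lie algebras. Finally \eqref{star} determines
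the products $x_1*\cdots*x_k$ of primitive elements, and these span $\So(R)$.
\end{proof}

\subsection{Rooted forests}
In the free $\XX_1$-algebra the commutative product of forests is the disjoint
union. The product $F\tl G$ is the sum of the graftings of $G$ on the vertices of
$F$ if $G$ is a tree, and is zero otherwise. On one generator, \eqref{star}
produces the Grossman--Larson algebra.

By Theorem \ref{good} the relations \eqref{rel} define a distributive law. Since
$Com$ and $PreLie$ are Koszul \cite{CL}, so are $\XX_0$ and $\XX_1$, by Markl's
theorem that distributive laws preserve Koszulness \cite{Mar}.

\section{Classification of the triples $(Com,\XX,PreLie)$}

\begin{thm}\label{class}
Let $\XX$ be a nondegenerate polynomial operad over $PreLie$. Then the pair formed
by $\XX$ and its pre-Lie product is isomorphic to one of
$$(\XX_0,\ x\tl y),\qquad(\XX_1,\ x\tl y),\qquad(\XX_1,\ x\tl y+xy).$$
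There are exactly two extensions of $Com$ by $PreLie$, namely the first two pairs,
and $\XX_0\not\cong\XX_1$.

In particular, let $(Com,\XX,PreLie)$ be a good triple. If $\XX/(\tl)\cong Com$,
or if some binary operation of $\XX$ satisfies the Hopf relation, then
$\XX\cong\XX_0$ or $\XX\cong\XX_1$.
\end{thm}

The proof occupies the whole section. We first compute the pre-Lie products of a
variable with $m_2(y,z)$, and then the associator of $m_2$.

\subsection{The relations in arity three}\label{setup}
Let $\PP$ be a quotient of $PreLie$ and let $\XX$ be a nondegenerate polynomial
operad over $\PP$. Put $E=\PP(2)$ and $a\cdot b=m_2(a,b)$. For $p,q,r\in L$ we
write $pqr=m_3(p,q,r)$. The component of length $k$ of an operation splits further
according to the partitions of its variables into $k$ \emph{blocks}. A variable is
\emph{isolated} if it forms a block.

For $\mu\in E$, the symmetry in $y,z$ gives an expansion
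\begin{equation}\label{exp}
\mu(y\cdot z,x)=\varphi(\mu)\,m_3(x,y,z)+A\mu(y,x)\cdot z+A\mu(z,x)\cdot y
+C\mu(y,z)\cdot x+T\mu(x,y,z).
\end{equation}
Here $\varphi:E\to\KK$, $A,C:E\to E$ and $T:E\to\PP(3)$ are linear, and $C\mu$ is
commutative. Being an equality in $\XX(3)$, formula \eqref{exp} holds for
arbitrary elements of any $\XX$-algebra.

\begin{lemma}\label{graded}
If $\varphi=0$, then there is $\ee\in\{0,1\}$ such that, modulo $\PP(3)$,
$$x\tl(y\cdot z)\equiv0,\qquad
(y\cdot z)\tl x\equiv\ee\big((y\tl x)\cdot z+y\cdot(z\tl x)\big).$$
\end{lemma}

\begin{proof}
We first show, by induction on $n=p+q$, that the operations of $E$ map
$F_p\t F_q$ to $F_{n-1}$. This is clear for $n=2$. For $n>2$ we may suppose
$p\ge2$, since $\tau E=E$. By the induction hypothesis and nondegeneracy,
$m_{p-1}\cdot m_1$ has length $p$. So $F_p=F_{p-1}\cdot L+F_{p-1}$. Apply
\eqref{exp} to $y\in F_{p-1}$, $z\in L$, $x\in F_q$. In every term on the right an
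operation of $E$ is applied to two of these three elements, so the term lies in
$F_{n-1}$. This completes the induction.

On the associated graded space, $\cdot$ induces a product of degree $0$, and each
$\mu\in E$ induces an operation of degree $-1$. The associator of $\cdot$ has
length at most two, because $m_3$ is invariant. So it vanishes in the graded
algebra, which is then the polynomial algebra $\So(L)$ by nondegeneracy. In the
rest of the proof we compute in this algebra. There $\tl$ is pre-Lie and
$$\mu(bc,a)=A\mu(b,a)\,c+A\mu(c,a)\,b+C\mu(b,c)\,a .$$

In $\mu((yz)w,x)$ the terms with block $\{y,x\}$ and with block $\{w,x\}$ are
$A^2\mu(y,x)zw$ and $A\mu(w,x)yz$. By symmetry $A^2=A$. Put $A'=\tau A\tau$.
Expanding $\mu(yz,xw)$ first in its left argument, and then first in its right
argument, we find for the term with block $\{y,z\}$ the values $C\mu(y,z)xw$ and
$2CA'\mu(y,z)xw$. Since $(1-2A')^2=1$, we get $C=0$.

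Put $\rho=A(\tl)$ and $\lambda=A(\tau\tl)$. With $u=yz$ we have
$$(x\tl u)\tl w-(x\tl w)\tl u-x\tl(u\tl w)+x\tl(w\tl u)=0 .$$
Consider the blocks $\{x,y\},\{z,w\}$. The contributions of the first and third
terms cancel, the second term gives nothing, and the fourth gives
$\lambda(y,x)\lambda(z,w)$. So $\lambda=0$.

Write $\rho(y,x)=k\,y\tl x+l\,x\tl y$. The term with block $\{x,y\}$ in
$0=(yz)\tl(xw)=\rho(y,xw)z+\rho(z,xw)y$ is $l\rho(x,y)zw$. So $l\rho=0$, and in any
case $\rho$ is a multiple of $\tl$. Since $A^2=A$, we have $\rho=0$ or $\rho=\tl$.
\end{proof}

\subsection{Notation for arity four}\label{four}
For the rest of this section $\PP=PreLie$. We put $\alpha=\varphi(\tau\tl)$,
$\beta=\varphi(\tl)$, $u=y\cdot z$, and
$$K(x,y,z)=x\tl u,\qquad
\Theta(x,y,z)=\partial_x(y\cdot z)=u\tl x-(y\tl x)\cdot z-y\cdot(z\tl x).$$
The invariant elements in the component of length two of $\XX(3)$ are the
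multiples of
$$\sigma(x,y,z)=s(x,y)\cdot z+s(y,z)\cdot x+s(z,x)\cdot y .$$
We shall use two instances of the pre-Lie relation:
\begin{align}
(u\tl x)\tl w-(u\tl w)\tl x-u\tl[x,w]&=0,\tag{I}\\
(x\tl u)\tl w-(x\tl w)\tl u-x\tl(u\tl w-w\tl u)&=0.\tag{II}
\end{align}
Unknown terms will be eliminated by two operators. The first one, $\Alt_3$, is the
alternating sum over the permutations of $x,z,w$. The second one is
$\Alt_{22}=(1-(xy))(1-(zw))$. It kills every operation which is symmetric in $x,y$
or in $z,w$.

\begin{lemma}\label{modL}
If $\varphi\ne0$, then $K$ and $\Theta$ are invariant modulo $PreLie(3)$. If
moreover $\alpha=0$, then $K\in PreLie(3)$.
\end{lemma}

\begin{proof}
We compute modulo the subalgebra $L$. There are $\lambda,\rho\in E$ and scalars
$c,c'$ such that
\begin{align*}
x\tl u&\equiv\alpha\,xyz+\lambda(y,x)\cdot z+\lambda(z,x)\cdot y+c\,s(y,z)\cdot x,\\
u\tl x&\equiv\beta\,xyz+\rho(y,x)\cdot z+\rho(z,x)\cdot y+c'\,s(y,z)\cdot x .
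\end{align*}
We are free to add a multiple of $\sigma$ to $m_3$.

\emph{First case: $\alpha=0$ and $\beta\ne0$.} We choose $m_3$ so that $c'=0$.
Modulo $F_2$, relation (II) says that
$$\lambda(y,x)zw+\lambda(z,x)yw+c\,s(y,z)xw\equiv x\tl(yzw).$$
So the left side is symmetric in $y,z,w$. The variable $w$ is isolated in each of
its terms, and $y,z,w$ cannot all be isolated. Hence $\lambda=0$ and $c=0$.

Apply $\Alt_3$ to (I). This kills $(xyz)\tl w$ and $(wyz)\tl x$. In length three
there remains $\beta\Alt_3\big((2\rho(x,w)-[x,w])yz\big)$. Hence
$\rho(x,w)-\rho(w,x)=[x,w]$, that is $\rho=\tl+ks$ for some scalar $k$. In length
two, the terms with $z$ isolated give
$$\rho(\rho(y,x),w)-\rho(\rho(y,w),x)-\rho(y,[x,w])=0 .$$
The coefficient of $x\tr{y,w}$ here is $k(1+k)-k=k^2$. So $\rho=\tl$ and
$\Theta\equiv\beta\,xyz$.

\emph{Second case: $\alpha\ne0$.} We rescale $m_3$ so that $\alpha=1$, and apply
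$\Alt_{22}$ to (II). This kills $(xyz)\tl w$ and $x\tl(yzw)$. As in Lemma
\ref{graded}, the other terms contribute $\lambda(y,x)\cdot\lambda(z,w)$ to the
blocks $\{x,y\},\{z,w\}$. So
$$\big(\lambda(y,x)-\lambda(x,y)\big)\cdot\big(\lambda(z,w)-\lambda(w,z)\big)=0,$$
and $\lambda$ is a multiple of $s$. We may therefore choose $m_3$ so that
$\lambda=0$. Put $\theta=\rho-\tl$. The component of length two now reads
$$c\,\Alt_{22}\big(s(y,z)\cdot\theta(x,w)+Z(y,z,w)\cdot x
+c's(s(y,z),x)\cdot w\big)=0,$$
where
$$Z=\rho(s(y,z),w)-s(\rho(y,w),z)-s(y,\rho(z,w))-(c'-c)\,s(s(y,z),w).$$
Suppose $c\ne0$. The blocks $\{y,z\},\{x,w\}$ give $s\t\theta+\theta\t s=0$, so
$\theta=0$. The terms with $x$ isolated show that $Z$ is symmetric in $z,w$. This
contradicts Lemma \ref{treelemma}(c). Hence $c=0$ and $K\equiv xyz$.

The component of length three is then
$$\Alt_{22}\big((x\tl w)yz+\rho(y,w)xz+\rho(z,w)xy+c's(y,z)xw\big)=0 .$$
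Subtracting $(x\tl w)yz+(y\tl w)xz+(z\tl w)xy$, which is symmetric in $x,y$, we get
$$\Alt_{22}\big(\theta(y,w)xz+\theta(z,w)xy+c's(y,z)xw\big)=0 .$$
The block $\{y,w\}$ gives $\theta=c's$. So $\Theta\equiv\beta\,xyz+c'\sigma$.
\end{proof}

\begin{lemma}\label{exact}
Suppose that $K$ and $\Theta$ are invariant modulo $PreLie(3)$. After adding a
multiple of $s$ to $m_2$, the operations $K,\Theta\in\XX(3)$ and
$\partial_wK,\partial_w\Theta\in\XX(4)$ are invariant.
\end{lemma}

\begin{proof}
Substituting $u\tl x=\Theta(x,y,z)+(y\tl x)\cdot z+y\cdot(z\tl x)$, and using the
pre-Lie relation in $L$, we rewrite (I) and (II) as
\begin{equation}\label{dK}
\partial_w\Theta(x,y,z)=\partial_x\Theta(w,y,z),\qquad
\partial_wK(x,y,z)=x\tl(\Theta-K)(w,y,z).
\end{equation}
Write $K=K_0+g$ and $\Theta=\Theta_0+f$, where $K_0,\Theta_0$ are invariant and
$f,g\in PreLie(3)$ are symmetric in $y,z$. The elements of $PreLie(3)$ with this
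symmetry form a space of dimension five. It is spanned by two invariant elements
and by
$$x\tl s(y,z),\qquad x\tr{y,z},\qquad y\tr{x\tr z}+z\tr{x\tr y}.$$
Adding $ks$ to $m_2$ adds $k\,x\tl s(y,z)$ to $K$ and $k\,\partial_xs(y,z)$ to
$\Theta$. So we may suppose that
$g=a\,x\tr{y,z}+b\,(y\tr{x\tr z}+z\tr{x\tr y})$. By \eqref{dK},
$$\Alt_{22}\big(\partial_wg(x,y,z)\big)=\Alt_{22}\big(x\tl(f-g)(w,y,z)\big).$$
In every tree on the right, the root is $x$ or $y$ and has a single child. On the
left, $x\tr{z,w\tr y}$ has coefficient $-a$ and $z\tr{w\tr{x\tr y}}$ has
coefficient $-b$. So $g=0$. The trees with root $x$ now give
$f(w,y,z)=f(z,y,w)$. Thus $K$ and $\Theta$ are invariant, and \eqref{dK} shows
that $\partial_wK$ and $\partial_w\Theta$ are invariant too.
\end{proof}

\begin{prop}\label{normal}
If $\varphi=0$, then $m_2$ can be chosen so that $\cdot$ and $\tl$ satisfy the
relations of $\XX_0$ or those of $\XX_1$.
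\end{prop}

\begin{proof}
Let $\ee$ be given by Lemma \ref{graded}. For any choice of $m_2$, the associator
$a(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$ has length at most two.

Suppose $\ee=1$. Then $K,\Theta\in PreLie(3)$, so Lemmas \ref{exact} and
\ref{treelemma}(a) allow us to assume $K=\Theta=0$. It follows that
$0=\partial_wa=-N_wa$, whence $a=0$.

Suppose $\ee=0$. Then $K$ and $f(x,y,z)=u\tl x$ lie in $PreLie(3)$, and (II) reads
$$K(x,y,z)\tl w-K(x\tl w,y,z)=x\tl(f-K)(w,y,z).$$
On the left, the trees in which $w$ is attached to $y$ come from the first term
only. Hence every tree occurring in $K$ has root $x$ with a single child, and $K$
is a multiple of $x\tl s(y,z)$. Changing $m_2$ we get $K=0$, and then $f=0$. So
every operation of $E$ vanishes as soon as one of its arguments is a product.

In particular $w\tl a=0$, which shows that $a$ has no component of length one.
Since $a(z,y,x)=-a(x,y,z)$, there are $\mu,\nu\in E$ with
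$$a(x,y,z)=\mu(x,y)\cdot z+\nu(x,z)\cdot y-\mu(z,y)\cdot x .$$
The associator of any algebra satisfies
$$a(x,y,z)\cdot w+x\cdot a(y,z,w)=a(x\cdot y,z,w)-a(x,y\cdot z,w)+a(x,y,z\cdot w).$$
Here the right side equals
$-\mu(w,z)\cdot(x\cdot y)-\nu(x,w)\cdot(y\cdot z)+\mu(x,y)\cdot(z\cdot w)$.
In length three, the block $\{x,z\}$ gives $\nu=0$ and the block $\{y,z\}$ gives
$\mu=\tau\mu$. The identity then becomes
$$a(\mu(x,y),z,w)-a(x,\mu(y,z),w)+a(x,y,\mu(z,w))=0 .$$
Its terms with $w$ isolated say that $\mu$ is associative. By Lemma
\ref{treelemma}(d) we have $\mu=0$, so $a=0$.
\end{proof}

\begin{prop}\label{nonnormal}
If $\varphi\ne0$, then $m_2$ can be chosen so that $x\cdot y$ and
$x\tl y-x\cdot y$ satisfy the relations of $\XX_1$.
\end{prop}

\begin{proof}
We choose $m_2$ by means of Lemmas \ref{modL} and \ref{exact}.

\emph{Step 1. We can choose $M=m_3$ so that $K=\alpha M$ and $\Theta=\beta M$.}
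If $\alpha=0$, then $K\in PreLie(3)$, so $K=0$ by Lemma \ref{treelemma}(a), and we
take $M=\Theta/\beta$. If $\alpha\ne0$, we take $M=K/\alpha$. Then
$\Theta-\beta M=k\sigma+h$ with $k\in\KK$ and $h\in PreLie(3)$, and
$\partial_w(k\sigma+h)$ is invariant. Its part of length two with $x$ isolated is
$$k\big(\partial_ws(y,z)+k\,s(s(y,z),w)\big)\cdot x .$$
So $k=0$ by Lemma \ref{treelemma}(c), and then $h=0$ by Lemma \ref{treelemma}(a).
In both cases $\partial_wM$ is invariant.

Now write $(y\cdot z)\cdot w=\gamma M(y,z,w)+Q(y,z,w)$, where $Q=Q_1+Q_2$ and
$Q_i$ is the component of length $i$. We view $Q$ as a combination of forests.
Put $H=M(x,y\cdot z,w)$, and let $xQ_2$ denote the product in $\So(L)$. Applying
$x\tl-$ and $\partial_x$ to $(y\cdot z)\cdot w$ we get
\begin{align}
\alpha H&=\gamma\,x\tl M(y,z,w)+\alpha\,xQ_2+x\tl Q_1,\label{one}\\
\beta H+\beta M(x,y,z)\cdot w&=\gamma\,\partial_xM(y,z,w)+\beta\,xQ_2-N_xQ.\label{two}
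\end{align}
Moreover $\beta H=\Theta(u,x,w)$, that is
\begin{equation}\label{three}
\beta H=(x\cdot w)\tl u-(x\tl u)\cdot w-x\cdot(w\tl u).
\end{equation}

\emph{Step 2. The operation $H$ is invariant.} If $\alpha=0$, then $H=0$ by
\eqref{three}. Suppose $\alpha\ne0$. The operator $\Alt_3$ kills $H$ and
$x\tl M(y,z,w)$. Applying it to \eqref{one} and looking at the trees with root $x$,
we see that $Q_1$ is symmetric in $z,w$.

Next subtract $\beta$ times \eqref{one} from $\alpha$ times \eqref{two}, and apply
$\Alt_{22}$. We obtain $\Alt_{22}(\alpha N_xQ+\beta\,x\tl Q_1)=0$. So
$N_x\big(Q_2(y,z,w)-Q_2(y,w,z)\big)$ is symmetric in $x,y$. By Lemma
\ref{treelemma}(b), $Q_2$ is symmetric in $z,w$. Hence
$\alpha H=x\tl((y\cdot z)\cdot w)$ is symmetric in $y,z,w$. By definition $H$ is
also symmetric in $x,w$.

\emph{Step 3. The relations.} By \eqref{two} and Step 2, the operation
$\beta\,xQ_2-N_xQ$ is symmetric in $x,y,z$. So is its part of length at most two,
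and $Q=0$ by Lemma \ref{treelemma}(a). Thus $(y\cdot z)\cdot w=\gamma M(y,z,w)$,
and $\cdot$ is associative. We also have
$$(y\cdot z)\cdot(x\cdot w)=\gamma H,\qquad (y\cdot z)\tl(x\cdot w)=\alpha H .$$
Nondegeneracy forces $H\ne0$. Therefore $\alpha\ne0$ by Step 2, and $\gamma\ne0$ by
\eqref{one}. Rescaling $m_2$ and $M$, we may suppose that $\alpha=\gamma=1$. Then
$H=x\cdot y\cdot z\cdot w$, and \eqref{three} gives $\beta=-1$.

Put $x\tl'y=x\tl y-x\cdot y$. The equalities $K=x\cdot y\cdot z=-\Theta$ are the
relations \eqref{rel} for $\tl'$, with $\ee=1$. Since $-\tl'x$ is a derivation of
$\cdot$, the expression $(x\tl y)\tl z-(x\tl z)\tl y-x\tl[y,z]$ does not change
when $\tl$ is replaced by $\tl'$. So $\tl'$ is pre-Lie.
\end{proof}

\subsection{End of the proof of Theorem \ref{class}}\label{end}
Propositions \ref{normal} and \ref{nonnormal} provide a morphism
$\XX_\ee\to\XX$ which is onto in arity two. By nondegeneracy, $m_n$ is a multiple
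of some $\mu(m_{n-1},m_1)$ modulo shorter operations. So, by induction, $\XX$ is
generated by $\XX(2)$, and the morphism is onto. Both operads have dimension
$(n+1)^{n-1}$ in arity $n$, so it is an isomorphism. In an extension we have
$\varphi=0$, so the third pair does not occur.

The relations of $\XX_\ee$ are homogeneous in the number of symbols $\tl$. By
Lemma \ref{treelemma}(d), its only associative binary operations are therefore the
multiples of $xy$. The space of binary operations $\mu$ with $\mu(yz,x)=0$ is thus
preserved by isomorphisms. Its dimension is two for $\XX_0$ and one for $\XX_1$,
so $\XX_0\not\cong\XX_1$. The last assertion of the theorem follows from Lemma
\ref{goodpoly}. \qed

\subsection{Remark}
Some nondegeneracy is needed in the first assertion of Theorem \ref{class}. Give
the $\mathbf S$-module $Com$ the operad structure whose nontrivial compositions
are all zero, and take the trivial distributive law with $PreLie$. The result is
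polynomial over $PreLie$ and is not generated by binary operations. We do not
classify the degenerate operads. By Lemma \ref{goodpoly} none of them is a
solution of the conjecture.

\section{The product of the Hopf algebra}

Suppose that the product $*$ of the right-sided CHAs were an operation of a good
triple $(Com,\XX,PreLie)$. It would be associative, it would satisfy the Hopf
relation, and its commutator would be $[x,y]$. This is excluded by Theorem
\ref{class} and \ref{end}. One could still hope for a triple containing $*$ for a
smaller class of CHAs, such as those whose primitive part is associative, or
Novikov, or nilpotent. The next theorem decides all these cases. From Section 3
its proof uses only \ref{setup} and Lemma \ref{graded}.

\begin{thm}\label{nogo}
For a quotient $\PP$ of $PreLie$ the following are equivalent:

{\rm(a)} there is a good triple $(Com,\XX,\PP)$ in which $\XX$ contains an
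associative operation $*$ satisfying the Hopf relation and $x*y-y*x=[x,y]$;

{\rm(b)} the operation $\tl$ is commutative in $\PP$.
\end{thm}

\begin{proof}
Assume (b). For a $\PP$-algebra $R$, the operation $a\tl b=\pi(a)\tl\pi(b)$ makes
$\So(R)$ a $\PP$-algebra. So the case $\ee=0$ of Proposition \ref{env} and the
proof of Theorem \ref{good} apply with $\PP$ in place of $PreLie$. We take for $*$
the commutative product.

Assume (a), and suppose that $\tl$ is not commutative. By Lemma \ref{goodpoly} and
its proof, $\XX$ is nondegenerate and polynomial over $\PP$, and we may take for
$m_k$ the symmetrized product $\frac1{k!}\sum x_{i_1}*\cdots*x_{i_k}$.
Associativity gives
\begin{equation}\label{leib}
[y\cdot z,x]=[y,x]\cdot z+y\cdot[z,x].
\end{equation}
If $\varphi=0$, Lemma \ref{graded} yields $[y,x]=\ee\,y\tl x$. For either value of
$\ee$ this makes $\tl$ commutative. So $\varphi\ne0$.

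By \eqref{leib}, $\varphi$ vanishes on the bracket, which is nonzero. Hence
$\dim\PP(2)=2$ and $\varphi(\tl)=\varphi(\tau\tl)=\alpha\ne0$. In particular, every
algebra in which all products of three elements vanish is a $\PP$-algebra.

Let $R$ be a commutative $\PP$-algebra. By \ref{poly}, $(U(R),*)$ is the polynomial
algebra $\So(R)$, whose product we write by juxtaposition. The bracket vanishes on
it, so $\tl$ is commutative there. Being pre-Lie, $\tl$ is then associative. After
dividing $\tl$ by $\alpha$, relation \eqref{exp} takes in all these algebras the form
\begin{equation}\label{comm}
x\tl(yz)=xyz+b\big((x\tl y)z+(x\tl z)y\big)+c\,(y\tl z)x+d\,x\tl y\tl z,
\end{equation}
with constants $b,c,d$ independent of $R$.

Take first $R=\KK t$ with zero product. Then $U(R)$ is graded, so
$t^p\tl t^q=k_{p,q}t^{p+q}$, with $k_{p,q}=k_{q,p}$ and $k_{1,1}=0$. By \eqref{comm},
$$k_{p,q+r}=1+b(k_{p,q}+k_{p,r})+c\,k_{q,r}+d\,k_{q,r}k_{p,q+r}.$$
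For $(p,q,r)=(1,1,1)$ we get $k_{1,2}=1$. Since $t\tl(t\tl t^2)=(t\tl t)\tl t^2=0$,
we have $k_{1,3}=0$. The triples $(1,1,3)$ and $(3,1,1)$ give $k_{1,4}=k_{3,2}=1$.
Then $t\tl(t^2\tl t^2)=(t\tl t^2)\tl t^2$ gives $k_{2,2}=1$. Finally the triples
$(2,1,1)$, $(1,1,2)$ and $(1,2,2)$ give in turn $b=0$, $c=-1$ and $d=1$.

Return to an arbitrary commutative $R$, and put $v(x,y)=xy-x\tl y$. Relation
\eqref{comm} now says that $a\tl z=az$ whenever $a$ is a value of $v$. For such an
element $a$ we have $v(a,w)=0$ and
$$v(az,w)=azw-a\tl(z\tl w)=a\,v(z,w).$$
The element $xyz-x\tl y\tl z=v(x,y)z+v(x\tl y,z)$ is symmetric in $x,y,z$. Applying
$v(-,w)$, we find that $v(x,y)\,v(z,w)$ is symmetric in $x,y,z$.

Take for $R$ the algebra with basis $x,z,e$ whose only nonzero product of basis
elements is $x\tl x=e$. Then $v(x,x)v(z,z)=v(x,z)^2$ reads $(x^2-e)z^2=x^2z^2$ in
$\So(R)$. This is a contradiction.
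\end{proof}

\section{Variations}

\subsection{Quotients of $ComAs$}
The operad $ComAs$ is generated by a commutative associative product and an
associative product, with no relation between them. It acts on every
cofree-cocommutative CHA, and right-sidedness means that its operations $M_{pq}$,
$p\ge2$, vanish on \emph{primitive} elements \cite[5.1]{LR}. It is tempting to
define $\XX$ by dividing $ComAs$ by these operations. In fact no relation at all
can be imposed.

\begin{prop}
No nonzero operation of $ComAs$ vanishes on the augmentation ideals of all
right-sided CHAs.
\end{prop}

\begin{proof}
Let $R$ have basis $z$, $x_i$, $t_{ij}$ for $1\le i,j\le n$, the only nonzero
products being $x_i\tl x_j=t_{ij}$. By \eqref{star}, $a*b$ is the Moyal-type
product obtained by applying
$\exp\big(\sum t_{ij}\,\partial/\partial x_i\t\partial/\partial x_j\big)$ to
$a\t b$ and multiplying the two factors.

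The monomials of $ComAs(n)$ correspond bijectively to the series-parallel orders
$\prec$ on $\{1,\dots,n\}$, the two products being the disjoint union and the
ordinal sum \cite{St}. Let $h_1,\dots,h_n$ be formal parameters. On the arguments
$z\exp(h_ix_i)$, the monomial attached to $\prec$ takes the value
$$z^n\exp\Big(\sum_ih_ix_i\Big)\exp\Big(\sum_{i\prec j}h_ih_jt_{ij}\Big).$$
For distinct orders these are exponentials of distinct linear forms in the
$t_{ij}$, up to a common factor. So they are linearly independent.
\end{proof}

The same care is needed with the operad $\mathcal Y=2as/(M_{pq},\,p\ge2)$ of
\cite[3.17]{LR}. The shuffle algebra on one letter $t$ is right-sided, but in it
$M_{21}(t,t;t^2)=(6-3-3+1)\,t^4\ne0$. So, contrary to what is stated there, it is
not a $\mathcal Y$-algebra. We have not used that statement.

\subsection{Between dipterous and 2-associative algebras}
Put $x\circ y=\lambda\,x*y+(1-\lambda)\,x\succ y$ with $\lambda\in\KK$. Let
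$\ZZZ_\lambda$ be the nonsymmetric operad defined by the associativity of $*$ and by
$x\succ(y\succ z)=(x\circ y)\succ z$. Thus $\ZZZ_0=2as$ and $\ZZZ_1=Dipt$. It is
asked in \cite[2.20]{LR} whether $(As,\ZZZ_\lambda,MB)$ is always a good triple.
This holds only for $\lambda=0$ and $\lambda=1$.

Indeed, $\ZZZ_\lambda$ is spanned by the monomials containing neither
$x*(y*z)$ nor $x\succ(y\succ z)$. There are $22$ of them in arity four, and they
form a basis when $\lambda=0$. A good triple would give
$\ZZZ_\lambda\cong As\circ MB\cong\ZZZ_0$ as $\mathbf S$-modules, so they would
still form a basis. But the two ways of reducing $x\succ(y\succ(z\succ w))$ give
$$\big((x\circ y)\circ z-x\circ(y\circ z)\big)\succ w=0 .$$
When this relation is written in these monomials, the coefficient of
$(x*(y\succ z))\succ w$ is $-\lambda(1-\lambda)$.

\end{document}
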